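\documentclass[a4paper,11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{corollary}[thm]{Corollary}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{exm}[thm]{Example}
\newtheorem{rmk}[thm]{Remark}
\newtheorem{question}[thm]{Question}
\numberwithin{equation}{section}

\newcommand{\M}{\mathsf{M}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\CP}{\mathbb{C}P}
\newcommand{\Td}{\operatorname{Td}}
\newcommand{\td}{\operatorname{td}}
\newcommand{\ch}{\operatorname{ch}}
\newcommand{\tot}{\operatorname{tot}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\kz}{\mathbf{k_0}}

\title[Elliptic genera and projective space]{Elliptic genera and complex projective space: from modular forms to geometry, without a circle action}
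\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{58J26, 57R77, 57R20, 11F11}
\keywords{Chern numbers, complex cobordism, Eisenstein series, elliptic genera, flops}

\begin{document}

\begin{abstract}
Bringmann, Caviedes Castro, Sabatini and Schwagenscheidt proved that a compact symplectic $2n$-manifold of index $n+1$, with a Hamiltonian circle action with isolated fixed points, is complex cobordant to $\CP^n$ exactly when its elliptic genus of level $n+1$ vanishes. We show that this equivalence needs no symplectic form, no group action and no assumption on the index. It holds for every compact almost complex manifold with Todd genus one and vanishing odd Betti numbers. Their homotopy conclusion also holds without the form and the action. For arbitrary manifolds the equivalence is true in dimension at most eight and false in every higher even dimension, but we prove that it holds modulo flops for all even $n$ and for all large $n$. The number theoretical input is that, for all but finitely many $N$, the first four Eisenstein series of level $N$ satisfy no relation of weight less than $N-1$, and only one of weight $N-1$.
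\end{abstract}

\maketitle
\tableofcontents

\section{Introduction and statement of results}

\subsection{Motivation}
This paper asks how much of a manifold is determined by the vanishing of a single elliptic genus.

Let $\M$ be a compact almost complex manifold of dimension $2n\geq 2$. Its \emph{index} $\kz$ is the largest integer dividing $c_1$ modulo torsion. For each $N\geq 2$, Hirzebruch's elliptic genus $\varphi_N(\M)$ is a modular form of weight $n$ for $\Gamma_1(N)$ which depends linearly on the Chern numbers of $\M$. It vanishes for $\M=\CP^n$ and $N=n+1$. Bringmann, Caviedes Castro, Sabatini and Schwagenscheidt proved the following converse \cite[Theorem 1.2]{BCSS}. Suppose that $\M$ is connected and symplectic, carries a Hamiltonian circle action with isolated fixed points, and has $\kz=n+1$. Then $\varphi_{n+1}(\M)=0$ implies that $\M$ is complex cobordant and homotopy equivalent to $\CP^n$.

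Their proof uses the action to compute the Hilbert polynomial, counts the fixed points, and then applies results of Hattori \cite{Ha2}, Tolman and Charton on actions with $n+1$ fixed points. Recent characterizations of $\CP^n$ also stay in the symplectic category. Holmes \cite{Hol} treats Hamiltonian GKM spaces of pseudoindex $n+1$. Li \cite{Li} treats circle actions with $n+1$ fixed points and $\kz=n+1$. Zhou \cite{Zh} assumes that a Gromov--Witten count of lines is non-zero.

We show that the characterization by the elliptic genus is a statement about Chern numbers. In particular, we use neither localization nor the rigidity theorem for $\M$.

\subsection{From number theory to geometry}
We write $\Td(\M)$ for the Todd genus. Our main result holds in every dimension.

\begin{thm}\label{main}
Let $\M$ be a compact, connected, almost complex manifold of dimension $2n$ with $\Td(\M)=1$ and vanishing odd Betti numbers. The following are equivalent.
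\begin{enumerate}
\item $\varphi_{n+1}(\M)=0$.
\item $\M$ is complex cobordant to $\CP^n$.
\item $H^*(\M;\Q)=\Q[x]/(x^{n+1})$ for a class $x$ of degree two with $\int_\M x^n=1$ and $c(\M)=(1+x)^{n+1}$.
\end{enumerate}
Suppose in addition that $\M$ is simply connected, $H^{\mathrm{odd}}(\M;\Z)=0$ and $\kz=n+1$. Then these conditions imply that there is a homotopy equivalence $\M\to\CP^n$ which preserves the stable complex tangent bundle.
\end{thm}

A compact, connected symplectic manifold with a Hamiltonian circle action with isolated fixed points has Todd genus one, and the moment map gives it a cell structure with even cells only. So Theorem \ref{main} contains \cite[Theorem 1.2]{BCSS}. Within the Hamiltonian class it removes the hypothesis on the index from the equivalence.

\begin{corollary}\label{hamiltonian}
A compact, connected symplectic $2n$-manifold of arbitrary index, with a Hamiltonian circle action with isolated fixed points, is complex cobordant to $\CP^n$ if and only if its elliptic genus of level $n+1$ vanishes.
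\end{corollary}

One would like to drop the remaining hypotheses too, and to prove that $\varphi_{n+1}(\M)=0$ if and only if $\M$ is cobordant to $\Td(\M)\cdot\CP^n$. The next two results say when this is true and what replaces it. Let $\Omega$ be the complex cobordism ring. Let $I\subset\Omega\otimes\Q$ be the ideal spanned by the differences of smooth projective varieties related by a classical flop \cite{To}.

\begin{thm}\label{general}
There is a constant $N_0$ with the following property. Let $N\geq2$ be odd, or a power of two, or at least $N_0$. Let $\M$ be any compact stably almost complex manifold of dimension $2n$.
\begin{enumerate}
\item If $N=n+1$, then $\varphi_N(\M)=0$ if and only if $[\M]-\Td(\M)[\CP^n]\in I$.
\item If $N>n+1$, then $\varphi_N(\M)=0$ if and only if $[\M]\in I$.
\end{enumerate}
In particular, for $n\leq4$ one has $\varphi_{n+1}(\M)=0$ if and only if $[\M]=\Td(\M)[\CP^n]$ in $\Omega$.
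\end{thm}

\begin{prop}\label{sharp}
For every $n\geq5$ there are compact, simply connected, almost complex $2n$-manifolds $\M$ with $\varphi_{n+1}(\M)=0$ and $[\M]\neq\Td(\M)[\CP^n]$, of each of the following two kinds:
\begin{enumerate}
\item $\Td(\M)=1$ and $\kz=n+1$;
\item the odd Betti numbers of $\M$ vanish.
\end{enumerate}
\end{prop}

Thus for $n\geq5$ neither the hypothesis on the Betti numbers nor the one on the Todd genus can be removed from Theorem \ref{main}. Example \ref{six} shows that the index is needed for the homotopy conclusion, and that the vanishing of the genus does not follow from the other hypotheses.

\subsection{Relations of Eisenstein series}
The coefficients of the power series defining $\varphi_N$ are Eisenstein series $G_{m,N}$ of weight $m$ \cite[Section 2.5]{BCSS}, and they are polynomials in $G_{1,N},\dots,G_{4,N}$. The identity $\varphi_N(\CP^{N-1})=0$ is therefore a relation of weight $N-1$ among these four series. Theorem \ref{general} comes from the fact that it is the first one.

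\begin{thm}\label{relations}
Let $N$ be as in Theorem \ref{general}. There is no non-trivial weighted homogeneous relation over $\C$ of weight less than $N-1$ among $G_{1,N},\dots,G_{4,N}$. In weight $N-1$ every such relation is a multiple of the one given by $\CP^{N-1}$.
\end{thm}

The closest earlier work is by H\"ohn \cite{Ho}. He described the union of the modular curves of \emph{all} levels $d>1$ dividing $N$ by two equations, of weights $N-1$ and $N+1$. For prime $N$, Theorem \ref{relations} should be regarded as his. For composite $N$ a single level gives only the primitive $N$-division points, which may be as few as about $61\%$ of all of them. We show that they still suffice. The proof compares a Newton polygon at the cusps with the valence formula. For large even $N$ it rests on the inequality $\zeta(2)\zeta(3)/\zeta(6)<2$.

We fall short of proving Theorems \ref{general} and \ref{relations} for every level. Finitely many even $N$ remain, and we have not computed $N_0$. Theorem \ref{main}, Corollary \ref{hamiltonian} and Proposition \ref{sharp} have no such exceptions.

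\begin{question}
Do Theorems \ref{general} and \ref{relations} hold for all $N\geq2$?
\end{question}

\subsection{Outline of the paper}
Section \ref{background} recalls the Krichever--H\"ohn genus and its specializations at division points. In Section \ref{geometry} we read off the Euler characteristic and the Chern classes from the first coefficients at the cusps, and prove Theorem \ref{main}. Section \ref{number} proves Theorem \ref{relations}. In Section \ref{back} we deduce Theorem \ref{general} and construct the examples.

\section{Background}\label{background}

\subsection{Almost complex manifolds and cobordism}\label{cobordism}
All manifolds are smooth, compact and without boundary. For a stably almost complex $2n$-manifold $\M$ we denote the formal Chern roots by $x_1,\dots,x_n$ and put $s_m:=x_1^m+\dots+x_n^m$. The Todd class is $\td(\M)=\prod_j x_j/(1-e^{-x_j})$, and $\Td(\M)=\int_\M\td(\M)$.

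We use the following classical facts \cite{St}. Two manifolds are complex cobordant if and only if their Chern numbers agree. The ring $\Omega\otimes\Q$ is the polynomial ring on the classes $[\CP^m]$, $m\geq1$. The classes of $SU$-manifolds span a polynomial subring with one generator in each dimension $4,6,8,\dots$.

We also need a theorem of Thomas \cite{Th}. A stable complex structure on a connected $2n$-manifold is induced by an almost complex structure if and only if $\int_\M c_n$ equals the Euler characteristic $\chi(\M)$. These two numbers are always congruent modulo $2$, since $c_n$ reduces to $w_{2n}$.

\subsection{The Krichever--H\"ohn genus}\label{KH}
Let $\kappa,u,v$ be variables and put $q:=uv$. Define
\begin{align*}
\widetilde Q(x)&:=\frac{x\,e^{-\kappa x}}{1-e^{-x}}\prod_{r\geq0}\frac{(1-uq^re^{-x})(1-vq^re^{x})}{(1-q^{r+1}e^{-x})(1-q^{r+1}e^{x})},\\
Q(x)&:=\frac{\widetilde Q(x)}{\widetilde Q(0)}=\exp\Big(\sum_{m\geq1}\gamma_m\frac{x^m}{m!}\Big).
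\end{align*}
The genus of $Q$ is the \emph{Krichever--H\"ohn genus} \cite{Kr,Ho},
\begin{equation}\label{psi}
\psi(\M):=\int_\M\prod_{j=1}^nQ(x_j)=\int_\M\exp\Big(\sum_{m\geq1}\gamma_m\frac{s_m}{m!}\Big)\in\Q[\kappa][[u,v]].
\end{equation}
At $\kappa=u=v=0$ it equals $\Td(\M)$. The series $\gamma_1+\kappa$ and $\gamma_m$, $m\geq2$, do not depend on $\kappa$.

Put $q=e^{2\pi i\tau}$ and $u=e^z$, and let $\wp$ be the Weierstrass function of the lattice $2\pi i(\Z\tau+\Z)$. Then $(\log Q)''(x)=\wp(x)-x^{-2}-\wp(z-x)$. Hence
\[
\gamma_2=-\wp(z),\qquad \gamma_3=\wp'(z),\qquad \gamma_4=\tfrac35g_2-6\wp(z)^2.
\]
Give $\gamma_m$ the weight $m$. By the differential equation of $\wp$, each $\gamma_m$ with $m\geq5$ is a weighted homogeneous polynomial in $\gamma_2,\gamma_3,\gamma_4$ with rational coefficients.

There is no weighted homogeneous relation among $\gamma_1,\dots,\gamma_4$. Indeed, $\kappa$ occurs only in $\gamma_1$, and $(\wp,\wp',g_2)$ takes a dense set of values in $\C^3$ as the point and the lattice vary. We write $R_n$ for the space of complex polynomials of weight $n$ in $\gamma_1,\dots,\gamma_4$, and regard it as a subspace of $\C[\kappa][[u,v]]$. Thus $\psi(\M)\in R_n$.

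We will use Totaro's theorem \cite[Theorem 4.1]{To} that the kernel of $\psi$ on $\Omega\otimes\Q$ is the ideal $I$.

\subsection{The elliptic genus of level $N$ and its cusps}\label{level}
Let $N\geq2$ and $\zeta_N:=e^{2\pi i/N}$. Let $(k,l)$ be an element of order $N$ in $(\Z/N)^2$, with $0\leq k<N$. For $f\in R_n$ let $f^{k,l}$ be the function of $\tau$ obtained by substituting
\begin{equation}\label{subst}
\kappa=\frac kN,\qquad u=\zeta_N^{\,l}\,q^{k/N},\qquad v=\zeta_N^{-l}\,q^{(N-k)/N}.
\end{equation}
For $k=0$ the substitution is made in the product formula for $Q$. For $k>0$ it may be made termwise in the power series.

Each $f^{k,l}$ is a modular form of weight $n$ for $\Gamma(N)$, and
\begin{equation}\label{modular}
f^{k,l}|_nA=f^{(k,l)A}\qquad\text{for all }A\in\SL_2(\Z);
\end{equation}
see \cite[Appendix I, Theorem 6.4]{HBJ} and \cite[Section 2.6]{BCSS}. The group $\SL_2(\Z)$ is transitive on the elements of order $N$. So if one $f^{k,l}$ is zero then all of them are, and we say that $f$ \emph{vanishes at level $N$}.

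The \emph{elliptic genus of level $N$} is $\varphi_N(\M):=\psi(\M)^{0,1}$. For $(k,l)=(0,1)$ the series $Q$ becomes $1+\sum_{m\geq1}G_{m,N}x^m$. By \cite[Appendix III]{HBJ}, or \cite[Proposition 3.1]{BCSS},
\begin{equation}\label{cpn}
\varphi_{n+1}(\CP^n)=0.
\end{equation}

\section{From number theory to geometry}\label{geometry}

\subsection{From the cusps to the Euler characteristic}
Let $\M$ be a stably almost complex $2n$-manifold, and let $e_i$ be the $i$-th elementary symmetric polynomial. Define
\[
H_i(\kappa):=\int_\M e^{-\kappa c_1}\,e_i(e^{-x_1},\dots,e^{-x_n})\,\td(\M).
\]
These are polynomials of degree at most $n$. Up to a rescaling of the variable they are the generalized Hilbert polynomials of \cite[Section 3.2]{BCSS}. Their definition does not require $c_1$ to be divisible. From $e_n(e^{-x_1},\dots,e^{-x_n})=e^{-c_1}$ and $\prod_j(1-e^{-x_j})\td(\M)=c_n$ we get
\begin{equation}\label{identities}
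H_n(\kappa)=H_0(\kappa+1),\qquad \sum_{i=0}^n(-1)^iH_i(\kappa)=\int_\M c_n.
\end{equation}

\begin{lemma}\label{zeros}
If $\varphi_N(\M)=0$, then $H_i(k/N)=0$ for all $i\geq0$ and $k\geq1$ with $k(i+1)<N$.
\end{lemma}

\begin{proof}
Write $\widetilde Q(0)^n\psi(\M)=\int_\M\prod_j\widetilde Q(x_j)=\sum_{i,j}a_{ij}(\kappa)u^iv^j$. Setting $v=0$ shows that $a_{i0}=(-1)^iH_i$. Since $\psi(\M)^{k,1}=0$, we have
\[
\sum_{i,j\geq0}a_{ij}(k/N)\,\zeta_N^{\,i-j}\,q^{(ki+(N-k)j)/N}=0.
\]
The terms with $j\geq1$ have exponent at least $(N-k)/N$. So for $ki<N-k$ the coefficient of $q^{ki/N}$ is $a_{i0}(k/N)\zeta_N^{\,i}$.
\end{proof}

The next proposition extends \cite[Theorem 3.12]{BCSS}. The computation of $\int_\M c_n$ is the one given there, but the cusps now supply the zeros of $H_0$ that were obtained from the action.

\begin{prop}\label{euler}
Suppose that $\varphi_{n+1}(\M)=0$, and put $N=n+1$. Then
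\begin{gather*}
H_0(\kappa)=\Td(\M)\prod_{k=1}^n\Big(1-\frac{N\kappa}{k}\Big),\\
\int_\M c_1^n=N^n\Td(\M),\qquad \int_\M c_n=N\Td(\M).
\end{gather*}
\end{prop}

\begin{proof}
By Lemma \ref{zeros}, $H_0$ vanishes at $k/N$ for $1\leq k\leq n$. Together with $H_0(0)=\Td(\M)$ this gives the first formula. The second follows by comparing the coefficients of $\kappa^n$.

By Lemma \ref{zeros} again, $H_i(1/N)=0$ for $i\leq n-1$. Hence \eqref{identities} gives
\[
\int_\M c_n=(-1)^nH_0\Big(1+\frac1N\Big)=\Td(\M)\prod_{k=1}^n\frac{N+1-k}{k}=N\Td(\M).\qedhere
\]
\end{proof}

\subsection{From the Euler characteristic to the Chern classes}
On a cohomology projective space the Hilbert polynomial determines the Pontryagin classes; compare Hattori \cite{Ha1}. It does not see the odd components of the Chern character. These are detected by the next coefficient at the cusps.

\begin{prop}\label{chern}
Suppose that $H^*(\M;\Q)=\Q[x]/(x^{n+1})$, with $\int_\M x^n=1$ and $c_1=(n+1)x$. If $\varphi_{n+1}(\M)=0$, then $c(\M)=(1+x)^{n+1}$ in rational cohomology.
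\end{prop}

\begin{proof}
Put $N=n+1$ and identify $H^*(\M;\Q)$ with $H^*(\CP^n;\Q)$. Write $s_m=(N+\delta_m)x^m$ for $1\leq m\leq n$. On $\CP^n$ we have $s_m=Nx^m$, so we must show that all $\delta_m$ vanish. By assumption $\delta_1=0$.

\emph{Even $m$.} Proposition \ref{euler} gives $\Td(\M)=1$. By the same proposition and \eqref{cpn}, $\M$ and $\CP^n$ have the same polynomial $H_0$. The coefficients of $H_0(\kappa)=\int_\M e^{-N\kappa x}\td(\M)$ determine all components of $\td(\M)$. Therefore
\begin{equation}\label{todd}
\td(\M)=\td(\CP^n)=e^{Nx/2}\Big(\frac{x}{2\sinh(x/2)}\Big)^{N}.
\end{equation}
Now $\log\td(\M)=\frac12s_1-\sum_{m\text{ even}}\frac{B_m}{m\cdot m!}s_m$, and the Bernoulli numbers $B_m$ with $m$ even are non-zero. So $\delta_m=0$ for even $m$.

\emph{Odd $m$.} Put $\delta(x):=\sum_m\delta_mx^m/m!$. This is an odd polynomial divisible by $x^3$, and
\[
\ch(T^*\M)=\ch(T^*\CP^n)-\delta(x).
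\]
Let $P$ be the polynomial $H_1$ of $\CP^n$ minus the polynomial $H_1$ of $\M$. By \eqref{todd}, $P(\kappa)$ is the coefficient of $x^n$ in
\[
\delta(x)\,e^{(\frac12-\kappa)Nx}\Big(\frac{x}{2\sinh(x/2)}\Big)^{N}.
\]
Hence $P=0$ or $\deg P\leq n-3$. Replacing $x$ by $-x$ shows that $P(1-\kappa)=(-1)^{n+1}P(\kappa)$.

Lemma \ref{zeros}, applied to both manifolds, gives $P(k/N)=0$ for $1\leq k<N/2$. By symmetry the same holds for $N/2<k\leq n$. These are at least $n-1$ zeros, so $P=0$. Looking at the coefficients of the powers of $\frac12-\kappa$, we see that $\delta(x)(x/2\sinh(x/2))^N$ is zero modulo $x^{n+1}$. Thus $\delta=0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Condition (3) says in particular that $\M$ has the Chern numbers of $\CP^n$, so it implies (2). By \eqref{cpn}, (2) implies (1).

Assume (1) and put $x:=c_1/(n+1)\in H^2(\M;\Q)$. Proposition \ref{euler} gives $\int_\M x^n=1$ and $\chi(\M)=n+1$. The classes $1,x,\dots,x^n$ are therefore non-zero. As the odd Betti numbers vanish, $H^*(\M;\Q)$ has dimension $n+1$, so these classes form a basis. Now (3) follows from Proposition \ref{chern}.

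Finally, assume the additional hypotheses. By Poincar\'e duality and the universal coefficient theorem, the torsion subgroups of $H^{2j}(\M;\Z)$ and $H^{2n-2j+1}(\M;\Z)$ are isomorphic. Hence $H^{2j}(\M;\Z)\cong\Z$ for $0\leq j\leq n$. The class $x$ is integral because $\kz=n+1$. Since $\int_\M x^jx^{n-j}=1$, the class $x^j$ generates $H^{2j}(\M;\Z)$.

By cellular approximation, $x$ is classified by a map $\M\to\CP^n$. This map is an isomorphism on integral cohomology between simply connected spaces, so it is a homotopy equivalence. It preserves the Chern classes. The Chern character is injective on $K(\M)\cong K(\CP^n)$, so the map preserves the stable complex tangent bundle.
\end{proof}

\section{From the cusps to relations of Eisenstein series}\label{number}

The goal of this section is the following statement, from which Theorems \ref{general} and \ref{relations} follow quickly.

\begin{prop}\label{key}
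There is a constant $N_0$ with the following property. Let $N\geq2$ be odd, a power of two, or at least $N_0$, and let $n\leq N-1$. If a non-zero $f\in R_n$ vanishes at level $N$, then $n=N-1$ and the coefficient of $\gamma_1^{\,n}$ in $f$ is non-zero.
\end{prop}

\subsection{Newton polygons}
Let $f\in R_n$ be non-zero, and expand
\[
f=\sum_{i,j\geq0}f_{ij}(\kappa)\,u^iv^j.
\]
The \emph{support} of $f$ is the set of pairs $(i,j)$ for which the polynomial $f_{ij}$ is non-zero. For $0\leq\theta\leq1$ put
\[
h_f(\theta):=\min\{\theta i+(1-\theta)j:\ (i,j)\text{ in the support of }f\}.
\]
The support has finitely many minimal elements in the product order. So $h_f$ is non-negative, concave and piecewise linear, with finitely many pieces.

Let $d$ be the degree of $f$ in $\gamma_1$. Then every $f_{ij}$ has degree at most $d$. The first lemma bounds the Newton polygon from above.

\begin{lemma}\label{valence}
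We have $12\int_0^1h_f(\theta)\,d\theta\leq n-d$.
\end{lemma}

\begin{proof}
Let $g$ be the coefficient of $\gamma_1^d$ in $f$. It is a non-zero polynomial of weight $w:=n-d$ in $\gamma_2,\gamma_3,\gamma_4$. The coefficient of $\kappa^d$ in the series $f$ is $(-1)^dg$. So the support of $g$ lies in that of $f$, and $h_g\geq h_f$.

For a suitable fixed $\tau$, the function $g$ is a non-zero elliptic function of $z$, and so has finitely many zeros modulo the lattice. Hence $g$ does not vanish at level $p$ when $p$ is a large prime. By \eqref{modular}, the product of the $g^{k,l}$ over all non-zero $(k,l)\in(\Z/p)^2$ is then a non-zero modular form of weight $w(p^2-1)$ for $\SL_2(\Z)$.

By \eqref{subst}, the factor $g^{k,l}$ has order at least $h_g(k/p)$ in $q$ when $k>0$. It has non-negative order when $k=0$. The valence formula gives
\[
p\sum_{k=1}^{p-1}h_f(k/p)\leq\frac{w(p^2-1)}{12}.
\]
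Divide by $p^2$ and let $p\to\infty$.
\end{proof}

The second lemma will bound the polygon from below. Denote Euler's totient function by $\tot$, and for a positive integer $k$ put
\[
\lambda(k):=k\prod_{p\,\mid\,\gcd(k,N)}\Big(1-\frac1p\Big),
\]
the product being over primes. This is an integer, and $\lambda(k)\geq\tot(k)$. We call $k\in\{1,\dots,N-1\}$ \emph{exceptional for $(i,j)$} if
\begin{equation}\label{exceptional}
\frac{i}{\lambda(N-k)}+\frac{j}{\lambda(k)}\geq1.
\end{equation}

\begin{lemma}\label{segment}
Suppose that $f$ vanishes at level $N$. If $1\leq k\leq N-1$ and $f_{ij}(k/N)\neq0$, then $k$ is exceptional for $(i,j)$. Consequently every pair in the support of $f$ has at least $N-1-d$ exceptional integers.
\end{lemma}

\begin{proof}
Put $b:=\gcd(k,N)$ and $s:=\tot(b)/b$. Then $\lambda(k)=sk$ and $\lambda(N-k)=s(N-k)$. Let $w$ be the least value of $ki+(N-k)j$ among the pairs with $f_{ij}(k/N)\neq0$. We must show that $w\geq sk(N-k)$.

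The pairs of non-negative integers with $ki+(N-k)j=w$ have the form
\[
(i_r,j_r)=\Big(i_0+r\,\frac{N-k}{b},\ j_0-r\,\frac kb\Big),\qquad 0\leq r\leq\frac{j_0b}{k}.
\]
We have $i_r-j_r=i_0-j_0+rN/b$. So the coefficient of $q^{w/N}$ in $f^{k,l}$ is
\[
\zeta_N^{\,l(i_0-j_0)}\,F(e^{2\pi il/b}),\qquad\text{where }F(Y):=\sum_rf_{i_rj_r}(k/N)\,Y^r\neq0.
\]
The pair $(k,l)$ has order $N$ exactly when $\gcd(l,b)=1$. Hence $F$ vanishes at all primitive $b$-th roots of unity. This forces $j_0b/k\geq\deg F\geq\tot(b)$, that is, $j_0\geq sk$. Therefore $w\geq(N-k)j_0\geq sk(N-k)$.

The last assertion holds because a non-zero $f_{ij}$ has at most $d$ zeros.
\end{proof}

\subsection{Counting exceptional integers}
For real $y\geq0$ let $\Psi(y)$ be the number of positive integers $k$ with $\lambda(k)\leq y$.

\begin{lemma}\label{count}
\begin{enumerate}
\item For all $N$ and all $y>0$ we have $\Psi(y)<3y$.
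\item If $N$ is odd or a power of two, then $\Psi(y)\leq2y$.
\item There is a constant $E$, independent of $N$, with $\Psi(y)\leq1.95\,y+E$.
\end{enumerate}
\end{lemma}

\begin{proof}
For odd $t$ let $\iota(t)$ be obtained by replacing every prime factor of $t$, with multiplicity, by the preceding prime. The map $\iota$ is injective, and $\iota(t)\leq\tot(t)$. Write $k=2^et$ with $t$ odd.

(1) We have $\lambda(k)\geq\tot(k)\geq2^{\max(e-1,0)}\iota(t)$. Hence
\[
\Psi(y)\leq2\lfloor y\rfloor+\sum_{e\geq1}\lfloor y/2^e\rfloor<3y.
\]

(2) If $N$ is odd, then $\lambda(k)\geq2^e\iota(t)$, and so $\Psi(y)\leq\sum_{e\geq0}\lfloor y/2^e\rfloor\leq2y$. If $N$ is a power of two, then $\lambda(k)$ is $k$ for odd $k$ and $k/2$ for even $k$. So $\lambda$ takes each value at most twice.

(3) The number of $k$ with $\tot(k)\leq y$ is asymptotic to $\frac{\zeta(2)\zeta(3)}{\zeta(6)}\,y=1.9435\ldots\,y$; see \cite{Dr,Ba}. Now use $\lambda(k)\geq\tot(k)$.
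\end{proof}

\begin{lemma}\label{split}
Let $i,j\geq0$ be integers.
\begin{enumerate}
\item Let $0<\theta<1$ and $h:=\theta i+(1-\theta)j$. The number of exceptional integers for $(i,j)$ is at most $\Psi\big(\frac h\theta\big)+\Psi\big(\frac h{1-\theta}\big)$.
\item If $\tot(N)>(i+1)(j+1)$, this number is at most $\Psi(i)+\Psi(j)$.
\end{enumerate}
\end{lemma}

\begin{proof}
The pair $(0,0)$ has no exceptional integers, so assume $(i,j)\neq(0,0)$. Let $k$ be exceptional, and put $\alpha:=\lambda(N-k)$ and $\beta:=\lambda(k)$.

(1) If $\alpha>h/\theta$ and $\beta>h/(1-\theta)$, then $i/\alpha+j/\beta<1$, contrary to \eqref{exceptional}. So $\alpha\leq h/\theta$ or $\beta\leq h/(1-\theta)$.

(2) Condition \eqref{exceptional} is equivalent to $(\alpha-i)(\beta-j)\leq ij$. Suppose that $\alpha-i$ and $\beta-j$ are both positive. Their sum is then at most their product plus one, so $\alpha+\beta\leq(i+1)(j+1)$. But $\alpha+\beta=sN\geq\tot(N)$, with $s$ as in the proof of Lemma \ref{segment}. Hence $\alpha\leq i$ or $\beta\leq j$.
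\end{proof}

\subsection{The lowest relation}
\begin{proof}[Proof of Proposition \ref{key}]
Put $m:=N-1-d$ and $h:=h_f$. Since $d\leq n\leq N-1$, it suffices to prove that $m=0$. Assume that $m\geq1$. Lemma \ref{valence} gives
\begin{equation}\label{upper}
12\int_0^1h(\theta)\,d\theta\leq m.
\end{equation}
For $0<\theta<1$, apply Lemmas \ref{segment} and \ref{split}(1) to a pair in the support which realizes $h(\theta)$. We obtain
\begin{equation}\label{lower}
m\leq\Psi\Big(\frac{h(\theta)}{\theta}\Big)+\Psi\Big(\frac{h(\theta)}{1-\theta}\Big).
\end{equation}

\emph{Case 1: $N$ is odd or a power of two.} By Lemma \ref{count}(2) and \eqref{lower},
\[
h(\theta)\geq\frac m2\,\theta(1-\theta).
\]
The integral of the right-hand side over $[0,1]$ is $m/12$. By \eqref{upper} and continuity, equality holds for all $\theta$. This is impossible because $h$ is piecewise linear.

\emph{Case 2: $N$ is large.} By Lemma \ref{count}(3) and \eqref{lower},
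\[
1.95\,h(\theta)\geq(m-2E)\,\theta(1-\theta).
\]
Integrating and using \eqref{upper} gives $1.95\,m\geq2(m-2E)$. Hence $m\leq80E$.

Choose $(i,j)$ in the support with $i+j=2h(\frac12)$. As $h$ is concave and non-negative, $\int_0^1h\geq\frac12h(\frac12)$. So \eqref{upper} gives
\[
3(i+j)\leq m.
\]
Choose $N_0$ such that $\tot(N)>(80E+1)^2$ for all $N\geq N_0$. For these $N$, Lemmas \ref{segment} and \ref{split}(2) give $m\leq\Psi(i)+\Psi(j)$. If $i=j=0$, the right-hand side is zero. Otherwise it is less than $3(i+j)\leq m$, by Lemma \ref{count}(1). Both are contradictions.
\end{proof}

\begin{proof}[Proof of Theorem \ref{relations}]
The first four coefficients of $Q$ and $\gamma_1,\dots,\gamma_4$ are related by an invertible weighted homogeneous polynomial substitution. So the relations of weight $n$ among $G_{1,N},\dots,G_{4,N}$ correspond to the elements of $R_n$ which vanish at level $N$.

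By Proposition \ref{key}, there are none for $n<N-1$. For $n=N-1$, such an element is determined by its coefficient of $\gamma_1^n$, so they form a space of dimension at most one. This space contains $\psi(\CP^{N-1})$ by \eqref{cpn}, and $\psi(\CP^{N-1})\neq0$ because $\Td(\CP^{N-1})=1$.
\end{proof}

\section{Back to geometry: arbitrary manifolds}\label{back}

\subsection{The kernel of the elliptic genus}
\begin{proof}[Proof of Theorem \ref{general}]
The genus $\varphi_N$ factors through $\psi$, whose kernel is $I$. Together with \eqref{cpn}, this gives the ``if'' statements.

Conversely, let $\varphi_N(\M)=0$. If $N>n+1$, then $\psi(\M)=0$ by Proposition \ref{key}. If $N=n+1$, then $\psi(\M)=c\,\psi(\CP^n)$ for a constant $c$, by the proof of Theorem \ref{relations}. Setting $\kappa=u=v=0$ gives $c=\Td(\M)$. In both cases Totaro's theorem gives the claim.

Let $n\leq4$. The level $n+1$ is then odd or a power of two. By \eqref{psi}, the coefficients of $\psi(\M)\in R_n$ are non-zero multiples of the numbers $\int_\M s_{m_1}\cdots s_{m_r}$, one for each partition of $n$. So $\psi(\M)$ determines all Chern numbers of $\M$, and hence its class in $\Omega$.
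\end{proof}

\subsection{Sharpness of the hypotheses}
\begin{proof}[Proof of Proposition \ref{sharp}]
For an $SU$-manifold $Z$ of dimension $2n$, the polynomial $\psi(Z)$ involves only $\gamma_2,\gamma_3,\gamma_4$. When $n\geq5$ there are more partitions of $n$ into parts at least $2$ than into parts $2,3,4$. By Subsection \ref{cobordism} there is thus an $SU$-manifold $Z$ with $\psi(Z)=0$ and $[Z]\neq0$ in $\Omega\otimes\Q$. Then $\Td(Z)=0$ and $\varphi_{n+1}(Z)=0$. By Proposition \ref{euler}, $\int_Zc_n=0$.

(1) After surgery we may assume that $Z$ is connected and simply connected. Form the connected sum $\CP^n\#Z$. The manifolds $S^2\times S^{2n-2}$ and $S^3\times S^{2n-3}$, with trivial stable complex structure, have zero Chern numbers. Taking the connected sum with one of them changes the Euler characteristic by $2$ and $-2$, respectively. Add copies until $\chi=\int c_n$.

By Thomas's theorem the result $\M$ is almost complex. Its class is $[\CP^n]+[Z]$, so $\Td(\M)=1$ and $\varphi_{n+1}(\M)=0$. Its first Chern class is $n+1$ times the generator coming from $\CP^n$, so $\kz=n+1$.

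(2) A positive multiple of $[Z]$ is an integral combination of products of projective spaces. It is therefore represented by a connected sum $Z'$ of such products, where a summand with negative sign carries the stable complex structure representing the negative of its class. The manifold $Z'$ is simply connected and has no odd cohomology. Since $\int_{Z'}c_n=0$, we have $\chi(Z')=2r$ for an integer $r\geq1$.

Let $\M$ be the connected sum of $Z'$ and $r$ copies of $\CP^n$. Then
\[
\chi(\M)=r(n+1)+\chi(Z')-2r=r(n+1)=\int_\M c_n,
\]
so $\M$ is almost complex. It satisfies $\varphi_{n+1}(\M)=0$ and $[\M]-\Td(\M)[\CP^n]=[Z']\neq0$.
\end{proof}

\begin{exm}\label{six}
We use two results of Wall \cite{Wa}. First, suppose that integers $a,b$ satisfy $b\equiv4a\pmod{24}$. Then there is a simply connected spin $6$-manifold with torsion-free homology, $H^3=0$ and $H^2=\Z y$, such that $\int y^3=a$ and $\int p_1y=b$. Second, on a spin $6$-manifold every class in $2H^2$ is the first Chern class of an almost complex structure.

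Take $a=b=8$ and $c_1=2y$. Then $\int c_1^3=64$ and $\int c_3=4$, and $p_1=c_1^2-2c_2$ gives $\int c_1c_2=24$. So this manifold is complex cobordant to $\CP^3$, but it is not homotopy equivalent to $\CP^3$. It satisfies every hypothesis of Theorem \ref{main} except $\kz=4$.

Next, give $\CP^3\#(S^2\times S^4)$ an almost complex structure with $c_1=4x$, where $x$ comes from $\CP^3$. It has $\Td=1$ and satisfies all hypotheses of Theorem \ref{main}, including those of the last statement. Its Euler characteristic is $6$, so its elliptic genus of level $4$ is non-zero by Proposition \ref{euler}.
\end{exm}

\begin{rmk}
The homotopy conclusion of Theorem \ref{main} cannot be strengthened in this generality. Let $\M$ be any smooth manifold with a homotopy equivalence to $\CP^n$ which preserves the stable real tangent bundle. The pulled back stable complex structure has $\int_\M c_n=n+1=\chi(\M)$, so it is induced by an almost complex structure. With this structure $\M$ satisfies all hypotheses of Theorem \ref{main}, and $\varphi_{n+1}(\M)=0$.
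\end{rmk}

\end{document}
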